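\documentclass{amsart}
\usepackage{amsmath,amssymb,bm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}_2}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
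\numberwithin{equation}{section}

\begin{document}
\title[Integral cohomology of real toric spaces]{The integral cohomology of real toric spaces and the depth of the face ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real toric space $M(K,\Lambda)$ is a free quotient of a real moment-angle complex. We prove Fan's conjecture that his description of the integral cohomology ring, obtained for PL spheres $K$, is valid for all Cohen--Macaulay complexes over $\Zz/2$, and we show that it characterizes them. For arbitrary $K$ and $\Lambda$ we bound the order of each cyclic $2$-primary summand of the cohomology from above and below, in terms of full subcomplexes of $K$ and the depth of the face ring. Both bounds are optimal. As a by-product we obtain a smooth toric variety which is not an M-variety.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
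A smooth toric variety is encoded by a simplicial fan, and one would like to read the cohomology of its real locus from that fan. Toric topology places this question in a wider setting. For a simplicial complex $K$ on $[m]=\{1,\dots,m\}$, the \emph{real moment-angle complex}
\[\RZ_K=\bigcup_{\sigma\in K}[-1,1]^\sigma\times\{\pm1\}^{[m]\setminus\sigma}\]
carries an action of $(\Zz/2)^m$ by sign changes. A linear surjection $\Lambda:(\Zz/2)^m\to(\Zz/2)^n$ is a \emph{characteristic function} over $K$ if the vectors $\Lambda(\bm e_i)$, $i\in\sigma$, are independent for each $\sigma\in K$. Its kernel then acts freely, and $M(K,\Lambda)=\RZ_K/\ker\Lambda$ is a \emph{real toric space}. Real toric manifolds and the small covers of \cite{DJ91} arise in this way from spheres $K$ of dimension $n-1$.

Away from the prime $2$, the cohomology of $M(K,\Lambda)$ is the sum of the shifted reduced cohomologies of the full subcomplexes $K_\omega$, with $\omega$ in the row space of $\Lambda$. This is due to Suciu and Trevisan \cite{Suc13} and to Choi and Park \cite{CP17,CP20}. For shellable $K$ of dimension $n-1$, Cai and Choi \cite{CC21} found the rule at the prime $2$: each summand $\Zz/2^a$ for the $K_\omega$ becomes a summand $\Zz/2^{a+1}$ for $M(K,\Lambda)$, and the remaining $2$-primary summands have order $2$. Fan \cite{Fan25} carried this rule over to PL spheres by stellar subdivisions, and determined the products. He conjectured \cite[Conjecture 2.14]{Fan25} that all of this is true for Cohen--Macaulay complexes over $\Zz/2$. For general $K$ there are differential graded algebra (DGA) models, due to Franz \cite{Fr22} and to Fan, but they do not display the torsion.

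In this paper we treat all real toric spaces, and we allow twisted coefficients. The controlling quantity is
\[p=n-\depth\Ff[K].\]
We show that the exponents of the $2$-primary summands differ from those predicted by the rule of Cai and Choi by at most $p$ (Theorem \ref{thm:bounds}). The case $p=0$ leads to Fan's conjecture and its converse (Theorems \ref{thm:CM} and \ref{thm:ring}), together with a short presentation of the cohomology ring. For every $p\geq1$ the error $p$ occurs in both directions. Already for $p=1$, the cohomology is not determined by $K$, the homotopy types of the $K_\omega$ and the graded Betti numbers of the face ring (Theorem \ref{thm:sharp}), so these data admit no exact formula. The same construction gives a smooth toric variety that is not an M-variety (Theorem \ref{thm:M}). This contradicts \cite[Theorem 1.2]{Fr22}; Remark \ref{rem:Franz} locates the discrepancy.

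The proofs use neither shellings nor subdivision theorems. We compare two lattices in Franz's model, and cancel the same generators in both. The cancellation is the Gaussian elimination of algebraic Morse theory \cite{Sk06}. It is guided by the filtration of functions by polynomial degree, whose mod $2$ dual appears in \cite{BFMH06}. Halving the differential is the idea of Cai and Choi, and is an instance of the d\'ecalage of \cite{BO78}.

\begin{nota}
Coefficients are integral unless indicated. We write $\Ff$ for the field $\Zz/2$ and $\Zz_{(2)}$ for the localization of $\Zz$ at $2$. Subsets of $[m]$ are identified with elements of $G=(\Zz/2)^m$, and $\w H^{-1}(\{\emptyset\})=\Zz$.
\end{nota}

\section{Main results}\label{sec:result}
Let $K$ be any simplicial complex on $[m]$, ghost vertices allowed. Let $\Lambda=(\lambda_{ji}):G\to V=(\Zz/2)^n$ be a characteristic function over $K$, and put $M=M(K,\Lambda)$. For $\omega\subset[m]$, let $\chi_\omega$ be the character $g\mapsto(-1)^{|g\cap\omega|}$ of $G$, and let $K_\omega=\{\sigma\in K\mid\sigma\subset\omega\}$.

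Fix $\xi\subset[m]$. The covering $\RZ_K\to M$ and the restriction of $\chi_\xi$ to $\ker\Lambda$ define a rank one local system $\Zz_\xi$ on $M$, which is constant for $\xi=\emptyset$. Put
\[\Omega=\xi+\row\Lambda,\qquad \A^k=\bigoplus_{\omega\in\Omega}\w C^{k-1}(K_\omega),\qquad \GG^k=\bigoplus_{\omega\in\Omega}\w H^{k-1}(K_\omega).\]
Thus $\GG^*=H^*(\A,\delta)$, where $\delta$ is the simplicial coboundary.

Let $\Ff[K]$ be the face ring, with generators $x_1,\dots,x_m$ of degree $1$. The linear forms $\theta_j=\sum_i\lambda_{ji}x_i$ generate an ideal $\Theta$, and they make $\Ff[K]$ a module over a polynomial ring $S$ in $n$ variables. Define
\[b_i^k=\dim\Tor_i^S(\Ff[K],\Ff)_{k+i},\qquad p_k=\max(\{0\}\cup\{i\mid b_i^k\neq0\}),\qquad p=\max_kp_k.\]
The module $\Ff[K]$ is finitely generated (Lemma \ref{lem:span}), so the Auslander--Buchsbaum formula gives $p=n-\depth\Ff[K]$. Since $\depth\Ff[K]\leq\dim K+1\leq n$, we have $p=0$ exactly when $K$ is Cohen--Macaulay over $\Ff$ of dimension $n-1$.

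By the \emph{exponents} of a finitely generated abelian group we mean the sequence $a_1\geq a_2\geq\cdots$, eventually zero, such that its $2$-primary torsion is $\bigoplus_j\Zz/2^{a_j}$.

\begin{thm}\label{thm:bounds}
For all $K$, $\Lambda$, $\xi$ and $k$, the groups $H^k(M;\Zz_\xi)$ and $\GG^k$ have the same rank and the same odd torsion. Let $(\mu_j)$ and $(\gamma_j)$ be their respective exponents. Then
\begin{align*}
\mu_j&\leq\gamma_j+1+p_k&&\text{for all }j,\\
\mu_j&\geq\gamma_j+1-p_{k-1}&&\text{whenever }\gamma_j>0.
\end{align*}
In particular, $|\mu_j-\gamma_j-1|\leq p$ if $\gamma_j>0$, and $\mu_j\leq p+1$ if $\gamma_j=0$.
\end{thm}

To say more when $p=0$, we need the DGA model. Let
\[\QQ_K=\bigoplus_\alpha\Fun(G,\Zz)\,t^\alpha,\qquad t^\alpha=t_1^{\alpha_1}\cdots t_m^{\alpha_m},\]
where $\alpha\in\mathbb N^m$ runs over the vectors whose support is a face of $K$. Other monomials are zero. Functions have degree $0$ and multiply pointwise, each $t_i$ has degree $1$, and
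\begin{equation}\label{eq:relations}
\begin{gathered}
t_it_j=-t_jt_i\ \ (i\neq j),\qquad t_if=(\tau_if)t_i,\\
da=\sum_{i=1}^m\big(t_ia-(-1)^{\deg a}at_i\big),
\end{gathered}
\end{equation}
where $(\tau_if)(g)=f(g+\bm e_i)$. Let $\QQ\subset\QQ_K$ be spanned by the $ft^\alpha$ such that $f(g+g')=\chi_\xi(g')f(g)$ for all $g'\in\ker\Lambda$. Then $H^*(\QQ)\cong H^*(M;\Zz_\xi)$ (Proposition \ref{prop:model}).

Let $\BB\subset\QQ$ be spanned by the $t^\alpha\chi_\omega$ with $\omega\in\Omega$. We regard $\A$ as a subgroup of $\BB$ by identifying the cochain $\sigma^*$ dual to an ordered face $\sigma=(i_1,\dots,i_k)$ of $K_\omega$ with $t_\sigma\chi_\omega=t_{i_1}\cdots t_{i_k}\chi_\omega$. We will see that $d\BB\subset2\BB$, and that $\delta:=d/2$ extends the simplicial coboundary from $\A$ to $\BB$. The inclusion therefore induces a map
\[\Psi:H^*(\A,2\delta)\longrightarrow H^*(M;\Zz_\xi).\]
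For $\xi=\emptyset$ this is the map studied by Fan (Remark \ref{rem:Fan}). Let $\A_2$ and $\MM_2$ be the kernels of multiplication by $2$ on its source and target. Define integers $h_k$ by
\[\sum_kh_kz^k=(1-z)^n\sum_k\dim\Ff[K]_k\,z^k.\]
They form the $h$-vector of $K$ when $\dim K=n-1$.

\begin{thm}\label{thm:CM}
The following are equivalent.
\begin{enumerate}[(a)]
\item $K$ is Cohen--Macaulay over $\Ff$ of dimension $n-1$.
\item $\Psi$ is surjective and induces an isomorphism \[H^*(\A,2\delta)/\A_2\cong H^*(M;\Zz_\xi)/\MM_2.\]
\item $\dim H^k(M;\Ff)=h_k$ for all $k$.
\end{enumerate}
\end{thm}

The implication (a)$\Rightarrow$(c) is due to Davis and Januszkiewicz \cite{DJ91}. For $\xi=\emptyset$, the implication (a)$\Rightarrow$(b) is the additive part of Fan's conjecture.

\begin{cor}\label{cor:group}
If $K$ is Cohen--Macaulay over $\Ff$ of dimension $n-1$, then $H^k(M;\Zz_\xi)$ is obtained from $\GG^k$ by replacing each summand $\Zz/2^a$, $a\geq1$, with $\Zz/2^{a+1}$ and adding $(\Zz/2)^{\nu_k}$, where
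\[\nu_0=0,\qquad\nu_k+\nu_{k+1}=h_k-\sum_{\omega\in\Omega}\dim\w H^{k-1}(K_\omega;\Ff).\]
\end{cor}
\begin{proof}
Theorem \ref{thm:bounds} with $p=0$ gives this form for some integers $\nu_k$. They are computed by Theorem \ref{thm:CM}(c) and the universal coefficient theorem.
\end{proof}

We turn to products, and take $\xi=\emptyset$. Then $(\BB,\delta)$ is a DGA, and there is a ring homomorphism
\[\rho:\BB\to\Ff[K]/\Theta,\qquad\chi_\omega\mapsto1,\quad t_i\mapsto x_i.\]
When $p=0$ its target is $H^*(M;\Ff)$, and we write $\beta$ for the integral Bockstein homomorphism on this ring.

The next two operations were introduced by Fan. Let $\omega_1,\omega_2\in\row\Lambda$. For ordered faces $\sigma_1\in K_{\omega_1}$ and $\sigma_2\in K_{\omega_2}$, let $\sigma_1^**\sigma_2^*\in\w C^*(K_{\omega_1+\omega_2})$ be the dual of the concatenation $\sigma_1\sigma_2$ if $\sigma_1\cup\sigma_2$ is a face disjoint from $\omega_1\cap\omega_2$, and zero otherwise. Extend $*$ bilinearly. For $c_1\in\w C^*(K_{\omega_1})$ and $c_2\in\w C^*(K_{\omega_2})$, put
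\[E(c_1,c_2)=\sum_{j\in\omega_1\cap\omega_2}x_jX_{1,j}X_{2,j},\qquad X_{l,j}=\sum_{\substack{\sigma\in K_{\omega_l}\\ \min(\sigma\cap\omega_1\cap\omega_2)=j}}c_l(\sigma)\prod_{i\in\sigma\setminus\{j\}}x_i.\]

\begin{thm}\label{thm:ring}
Let $K$ be Cohen--Macaulay over $\Ff$ of dimension $n-1$, and let $\xi=\emptyset$.
\begin{enumerate}[(a)]
\item The inclusion $\BB\subset\QQ$ induces an isomorphism of graded rings
\[\ker(\delta:\BB\to\BB)\big/\delta(\ker\rho)\cong H^*(M).\]
\item $H^*(M)/\MM_2\cong(\GG^*,*)$ as graded rings.
\item The kernel of $\Psi$ consists of the classes $[\delta a]$ with $a\in\A$ and $\beta\rho(a)=0$. For cocycles $c_l\in\w C^*(K_{\omega_l})$,
\[\Psi[c_1]\,\Psi[c_2]=\Psi[c_1*c_2]+\beta\big(E(c_1,c_2)\big).\]
\end{enumerate}
\end{thm}

Parts (b) and (c) are the conclusions of \cite[Theorems 2.12 and 2.13]{Fan25}. With Theorem \ref{thm:CM}, they prove the whole conjecture.

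Theorem \ref{thm:bounds} cannot be improved in terms of $p$, and it cannot be turned into a formula.

\begin{thm}\label{thm:sharp}
Let $\xi=\emptyset$.
\begin{enumerate}[(a)]
\item For each value $p\geq0$ there is a pair $(K,\Lambda)$, with $K$ a connected graph, such that $\gamma_1=0$ and $\mu_1=p+1$ in degree $2$.
\item For each value $p\geq1$ and each $c\geq1$ there is a pair $(K,\Lambda)$, with $\dim K=2$, such that $\gamma_1=c+p-1$ and $\mu_1=c$ in degree $3$.
\item There is a graph $K$ on $8$ vertices with two characteristic functions of rank $3$, both with $p=1$, which have the same numbers $b_i^k$ and the same homotopy types $K_\omega$, $\omega\in V^*$. The torsion of $H^2(M)$ is $\Zz/4\oplus(\Zz/2)^2$ for one and $(\Zz/2)^3$ for the other.
\end{enumerate}
\end{thm}

Here $\row\Lambda$ is identified with the dual space $V^*$. Finally, recall that a real variety $X$ is an \emph{M-variety} if $\dim H^*(X(\Rr);\Ff)=\dim H^*(X(\Cc);\Ff)$.

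\begin{thm}\label{thm:M}
There is a $2$-dimensional complex $K$ on $17$ vertices with a characteristic function of rank $5$ such that $\dim H^*(M;\Ff)<\sum_{i,k}b_i^k$. Consequently there is a smooth, non-complete toric variety which is not an M-variety.
\end{thm}

Section \ref{sec:DGA} sets up the model and splits $\A$ off from $\BB$. Section \ref{sec:Koszul} reduces $\QQ$ and $\BB$ simultaneously. Theorems \ref{thm:bounds}, \ref{thm:CM} and \ref{thm:ring} are proved in Section \ref{sec:proofs}, and the examples are built in Section \ref{sec:examples}.

\section{A DGA model for $M(K,\Lambda)$}\label{sec:DGA}
For $\xi=\emptyset$ the following is \cite[Theorem 1.1]{Fr22}, with $t_i$ replaced by $-t_i$; see also \cite[Theorem 2.2]{Fan25}. We recall the argument to include the twist.

\begin{prop}\label{prop:model}
The complex $\QQ$ computes $H^*(M;\Zz_\xi)$, and $\QQ/2\QQ$ computes $H^*(M;\Ff)$. For $\xi=\emptyset$ the isomorphisms are multiplicative.
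\end{prop}
\begin{proof}
Let $C$ be the subcomplex of the normalized singular chains of $[-1,1]$ spanned by the affine simplices whose vertices alternate between $1$ and $-1$. It has two generators in each degree, distinguished by their first vertex, and it has the homology of a point. Let $t$ be the cochain with value $1$ on both edges. The dual of $C$ is $\bigoplus_k\Fun(\Zz/2,\Zz)t^k$, with $tf=(\tau f)t$, $df=(\tau f-f)t$ and $dt=2t^2$. Hence $\QQ_K$ is dual to the differential graded coalgebra
\[C_K=\sum_{\sigma\in K}C^{\otimes\sigma}\otimes C_0^{\otimes([m]\setminus\sigma)}\subset C^{\otimes m}.\]
The shuffle map from $C_K$ to the normalized chains of $\RZ_K$ is a $G$-equivariant map of coalgebras. It is a quasi-isomorphism by the K\"unneth theorem and a Mayer--Vietoris induction on $K$. Both sides are complexes of free $\Zz[\ker\Lambda]$-modules, so it is a homotopy equivalence over this ring. Now take equivariant homomorphisms into $\Zz_\xi$ or $\Ff$.
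\end{proof}

From \eqref{eq:relations} we obtain
\begin{equation}\label{eq:d}
d(ft^\alpha)=\sum_{i=1}^m\big(\tau_if-(-1)^{\alpha_i}f\big)t_it^\alpha.
\end{equation}
Write $\omega_i\in\{0,1\}$ for the coordinates of a subset $\omega$. Since $\tau_i\chi_\omega=(-1)^{\omega_i}\chi_\omega$, we have $d\BB\subset2\BB$, and
\begin{equation}\label{eq:delta}
\delta a=\sum_{i:\ \alpha_i\not\equiv\omega_i\ (\mathrm{mod}\ 2)}t_ia\qquad\text{for }a=\pm t^\alpha\chi_\omega.
\end{equation}
If $a=t_\sigma\chi_\omega$ with $\sigma\subset\omega$, the sum is over $i\in\omega\setminus\sigma$ and gives the simplicial coboundary.

Call $i$ an \emph{excess index} of $\pm t^\alpha\chi_\omega$ if $\alpha_i>\omega_i$. The monomials without excess indices span $\A$. Let $\EE$ be the span of the others. For a monomial $a\in\EE$ with least excess index $j$, define
\[\eta(a)=\begin{cases}a'&\text{if }\alpha_j\equiv\omega_j\pmod 2,\text{ where }a=t_ja',\\0&\text{otherwise.}\end{cases}\]
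In the first case $\alpha_j\geq\omega_j+2$, so $a'$ has the same support and the same excess indices as $a$.

\begin{lem}\label{lem:split}
$\BB=\A\oplus\EE$ as complexes, and $\delta\eta+\eta\delta$ is the identity of $\EE$. In particular $H^*(\BB,\delta)=\GG^*$.
\end{lem}
\begin{proof}
Formula \eqref{eq:delta} never raises an exponent $\alpha_i$ that equals $\omega_i$. It therefore preserves the set of excess indices, which gives the splitting. Let $a$ have least excess index $j$. In the sums below, $i$ runs over the indices other than $j$ with $\alpha_i\not\equiv\omega_i$. If $\alpha_j\equiv\omega_j$, then
\[\delta\eta a=a+\sum_it_ia',\qquad\eta\delta a=\eta\Big(\sum_it_it_ja'\Big)=-\sum_it_ia'.\]
Otherwise $\eta a=0$ and $\eta\delta a=\eta(t_ja)=a$.
\end{proof}

The next lemma is standard.

\begin{lem}\label{lem:span}
$\Ff[K]/\Theta$ is spanned by the monomials $x_\sigma=\prod_{i\in\sigma}x_i$ with $\sigma\in K$, and every $\sigma\in K$ is contained in some $\omega\in\Omega$.
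\end{lem}
\begin{proof}
For $\sigma\in K$ the restriction $\row\Lambda\to(\Zz/2)^\sigma$ is onto. This gives the second claim. Suppose that $x^\alpha$ has support $\sigma$ and $\alpha_i\geq2$. Choose a linear form $\theta\in\Theta$ whose restriction to $\sigma$ is $x_i$. Replacing one factor $x_i$ by $x_i-\theta$ expresses $x^\alpha$, modulo $\Theta$, through monomials of the same degree and larger support. Iterating proves the first claim.
\end{proof}

\begin{rem}\label{rem:Fan}
In the notation of \cite[Section 2]{Fan25}, take $\chi=\mu_0-\mu_0'$ and $t=\mu_1+\mu_1'$ in each factor. Then Fan's element $h_{\sigma,\omega}$ is $\chi_\omega t_\sigma=(-1)^{|\sigma|}t_\sigma\chi_\omega$, so his $\Psi_\Lambda$ is our $\Psi$. He also uses a map $\Phi_\Lambda$ to cubical cohomology. Its composite with the map induced by his inclusion $\mathcal R_K\to\QQ_K$ of the cubical cochains is $\Psi_\Lambda$. In one factor this inclusion is bijective in degree $0$ and a quasi-isomorphism. Filtering by the size of the support shows that it is a quasi-isomorphism for every $K$. Both complexes are bounded below and free over $\Zz[\ker\Lambda]$, so it remains one on invariants. Our statements on $\Psi$ thus hold for $\Phi_\Lambda$ too.
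\end{rem}

\section{Reduction along the Koszul complex}\label{sec:Koszul}
Let $s_j:G\to\{0,1\}\subset\Zz$ be the $j$th coordinate of $\Lambda$, and put $s_J=\prod_{j\in J}s_j$ for $J\subset[n]$. The $s_J$ form a basis of $\Fun(V,\Zz)$, so the elements $\chi_\xi s_Jt^\alpha$ form a basis of $\QQ$. Let $\QQ_i^k$ be spanned by those with $|J|=i$ and $|\alpha|=k$. The function $1-2s_j$ is the character of the $j$th row of $\Lambda$. Hence the $2^{|J|}s_J$ span the same group as the $\chi_\omega$ with $\omega\in\row\Lambda$. If $D$ denotes multiplication by $2^i$ on $\QQ_i$, this says that
\begin{equation}\label{eq:lattice}
\BB=D\QQ=\bigoplus_{i=0}^n2^i\QQ_i.
\end{equation}

\begin{lem}\label{lem:Koszul}
We have $d=d_0+d_1+\dots+d_n$ with $d_r(\QQ_i)\subset\QQ_{i-r}$. Modulo $2$, the map $d_0$ vanishes and $d_1$ is the Koszul differential of $\theta_1,\dots,\theta_n$ on $\Ff[K]$. Thus the homology of $(\QQ/2\QQ,d_1)$ at $\QQ_i^k/2\QQ_i^k$ has dimension $b_i^k$.
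\end{lem}
\begin{proof}
The translate $\tau_ls_j$ is $s_j$ if $\lambda_{jl}=0$ and $1-s_j$ otherwise. Therefore
\[\tau_l(\chi_\xi s_J)=\pm\chi_\xi s_J+\sum_{j\in J,\ \lambda_{jl}=1}\pm\chi_\xi s_{J\setminus\{j\}}+\cdots,\]
where the omitted terms involve smaller subsets of $J$. Substitute this in \eqref{eq:d}. The coefficients of $d_0$ are $0$ or $\pm2$, and modulo $2$ the map $d_1$ sends $s_Jx^\alpha$ to $\sum_{j\in J}s_{J\setminus\{j\}}\theta_jx^\alpha$.
\end{proof}

\begin{cor}\label{cor:ss}
There is a spectral sequence from $\Tor^S(\Ff[K],\Ff)$ to $H^*(M;\Ff)$ whose differentials raise $k$ by $1$ and lower $i$ by at least $2$. Its edge homomorphism $\Ff[K]/\Theta\to H^*(M;\Ff)$ is induced by the inclusion $\Ff[K]=\QQ_0/2\QQ_0\subset\QQ/2\QQ$.
\end{cor}
\begin{proof}
Filter $\QQ/2\QQ$ increasingly by $k+i$. The map $d_r$ changes this number by $1-r$.
\end{proof}

When $p=0$ the edge homomorphism is bijective; it is the ring isomorphism of \cite[Theorem 5.12]{DJ91}. The next proposition is the main step.

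\begin{prop}\label{prop:minimal}
There are free $\Zz_{(2)}$-modules $T_i^k$ of rank $b_i^k$, a differential $\partial:T^k\to T^{k+1}$ on $T=\bigoplus T_i^k$, and a quasi-isomorphism
\[\pi:(\QQ\otimes\Zz_{(2)},d)\to(T,\partial)\]
with the following property. The lattice $T'=\bigoplus_i2^iT_i$ satisfies $\partial T'\subset2T'$, and $\pi$ restricts to a quasi-isomorphism
\[(\BB\otimes\Zz_{(2)},\delta)\to(T',\partial/2).\]
\end{prop}
\begin{proof}
Tensor everything with $\Zz_{(2)}$. In each $\QQ_i^k/2\QQ_i^k$, take the image of $d_1$, a complement of the image in the kernel, and a complement of the kernel. Lifting bases gives a bigraded decomposition
\[\QQ=P'\oplus T\oplus P,\]
with the summands in that order. By Lemma \ref{lem:Koszul}, $T_i^k$ has rank $b_i^k$.

Let $\phi:P\to P'$ be $d$ followed by the projection onto $P'$, and write $\phi=\phi_0+\phi_1+\cdots$ as in Lemma \ref{lem:Koszul}. By construction $\phi_1$ is invertible modulo $2$. Consider also the integral map
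\[\phi'=\tfrac12D^{-1}\phi D=\tfrac12\phi_0+\phi_1+2\phi_2+4\phi_3+\cdots.\]
Modulo $2$, the map $\phi_1^{-1}\phi$ is the identity plus a map that lowers $i$, while $\phi_1^{-1}\phi'$ is the identity plus a map that raises $i$. As $0\leq i\leq n$, both are unipotent. Each $P^k$ has finite rank, so $\phi$ and $\phi'$ are both isomorphisms over $\Zz_{(2)}$.

Consequently $d$ is injective on $P$, the module $dP$ projects isomorphically onto $P'$, and $\delta DP$ projects isomorphically onto $DP'$. With \eqref{eq:lattice} this gives
\[\QQ=T\oplus(P\oplus dP),\qquad\BB=DT\oplus(DP\oplus\delta DP).\]
The subcomplex $P\oplus dP$ is acyclic. Let $\pi:\QQ\to T$ be the projection along it, and let $\partial$ be the induced differential. Then $\pi$ is a quasi-isomorphism.

Since $2\delta DP\subset dP$ and $T$ is torsion-free, $\pi$ kills $DP\oplus\delta DP$. It therefore maps $\BB$ onto $DT=T'$ with kernel $DP\oplus\delta DP$, which is acyclic for $\delta$. Finally $\partial\pi=\pi d=2\pi\delta$ on $\BB$. This proves the remaining assertions.
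\end{proof}

\section{The proofs of Theorems \ref{thm:bounds}, \ref{thm:CM} and \ref{thm:ring}}\label{sec:proofs}
By \eqref{eq:lattice}, $\BB[1/2]=\QQ[1/2]$. Lemma \ref{lem:split} then shows that $\Psi$ becomes an isomorphism after inverting $2$, and that $H^*(M;\Zz_\xi)[1/2]\cong\GG^*[1/2]$.

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Only the inequalities remain. Let $X$ be the matrix of $\partial:T^{k-1}\to T^k$ in bihomogeneous bases, and let $D_k$ be the diagonal matrix of $D$ on $T^k$. The matrix of $\partial/2$ on $T'$ in the same degree is
\[X'=\tfrac12D_k^{-1}XD_{k-1}.\]
Both matrices have entries in $\Zz_{(2)}$, and they have the same rank $r$. In a complex of free modules, the torsion of the $k$th cohomology equals that of the cokernel of the incoming differential. By Proposition \ref{prop:minimal} and Lemma \ref{lem:split}, the nonzero invariant factors of $X$ are thus $2^{\mu_1},\dots,2^{\mu_r}$, those of $X'$ are $2^{\gamma_1},\dots,2^{\gamma_r}$, and $\mu_j=\gamma_j=0$ for $j>r$.

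The matrices $D_k$ and $2^{p_k}D_k^{-1}$ are integral for every $k$, and
\[2^{p_k+1}X'=(2^{p_k}D_k^{-1})\,X\,D_{k-1},\qquad 2^{p_{k-1}}X=D_k\,(2X')\,(2^{p_{k-1}}D_{k-1}^{-1}).\]
Over a principal ideal domain, each invariant factor of a matrix divides the corresponding invariant factor of any left or right multiple of it. For $j\leq r$ we conclude that $\mu_j\leq\gamma_j+p_k+1$ and $\gamma_j+1\leq\mu_j+p_{k-1}$.
\end{proof}

\begin{rem}
If $\Lambda$ is any linear surjection, the complex $C_K$ of Proposition \ref{prop:model} is still free over $\Zz[\ker\Lambda]$, so $\QQ$ computes the Borel cohomology $H^*_{\ker\Lambda}(\RZ_K;\Zz_\xi)$. Theorem \ref{thm:bounds} holds for these groups with the same proof, $p$ being the projective dimension of $\Ff[K]$ over $S$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
The Euler characteristic of the Koszul complex gives
\begin{equation}\label{eq:h}
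h_k=\sum_i(-1)^ib_i^{k-i}.
\end{equation}

Assume (a), that is, $p=0$. Then (c) follows from Corollary \ref{cor:ss} and \eqref{eq:h}. To prove (b) we may localize at $2$. Now $T=T'=T_0$, so $\partial$ is divisible by $2$ and $T/2T=H^*(M;\Ff)=\Ff[K]/\Theta$. By Lemma \ref{lem:split} and Proposition \ref{prop:minimal},
\[\pi:(\A,\delta)\to(T,\partial/2)\]
is a quasi-isomorphism. Modulo $2$ it sends $\sigma^*$ to $x_\sigma$, so it is onto by Lemma \ref{lem:span} and Nakayama's lemma. Its kernel $\NN$ is a bounded acyclic complex of free modules, hence contractible, and therefore $(\A,\delta)\cong(T,\partial/2)\oplus(\NN,\delta)$. Doubling the differentials gives
\[H^*(\A,2\delta)\cong H^*(T,\partial)\oplus\delta\NN/2\delta\NN,\]
and $\Psi$ is the projection onto the first summand. The second summand is killed by $2$, so (b) holds.

Now assume $p>0$, and let $k$ be least with $p_k>0$. In a minimal graded free resolution, the least degree of a generator increases strictly at each step. Hence $b_1^{k'}\neq0$ for some $k'\leq k$, and $k'=k$ by minimality. In the spectral sequence of Corollary \ref{cor:ss}, no differential leaves the terms with $i\leq1$. None enters degree $k$, because degree $k-1$ is concentrated in $i=0$. So
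\[\dim H^k(M;\Ff)\geq b_0^k+b_1^k>b_0^k=\dim(\Ff[K]/\Theta)_k.\]
By \eqref{eq:h} and the choice of $k$ we have $h_k=b_0^k$. Thus (c) fails.

If (b) held, $\Psi$ would map $\A_2$ onto $\MM_2$. By the universal coefficient sequences, the inclusion $(\A,2\delta)\to(\QQ,d)$ would then be onto in mod $2$ cohomology. But every $\chi_\omega$ is $1$ modulo $2$, so its image lies in the image of $\Ff[K]/\Theta$. This contradicts the last inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Let $Z=\ker(\delta:\BB\to\BB)$. Since $\BB$ is a subring of $\QQ$, the map $\varphi:Z\to H^*(M)$ taking a cocycle to its class is a ring homomorphism. It is onto by Theorem \ref{thm:CM}. We claim that
\begin{equation}\label{eq:preimage}
\varphi^{-1}(\MM_2)=\delta\BB,\qquad\varphi(\delta b)=\beta\rho(b)\quad(b\in\BB).
\end{equation}
The first equality is clear after inverting $2$. After localizing at $2$, Proposition \ref{prop:minimal} with $T'=T$ shows that both $2\varphi(z)=0$ and $z\in\delta\BB$ are equivalent to $2\pi(z)\in\partial T$. The second equality is the definition of the Bockstein homomorphism, since $b$ modulo $2$ is a cocycle representing $\rho(b)$ and $\delta b=db/2$.

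By \eqref{eq:preimage}, $\ker\varphi$ consists of the $\delta b$ with $\beta\rho(b)=0$. This condition says that $\rho(b)$ is the reduction of an integral class. As $\varphi$ is onto, it means that $\rho(b)=\rho(z)$ for some $z\in Z$, and then $\delta b=\delta(b-z)$. So $\ker\varphi=\delta(\ker\rho)$, which proves (a). Since $\A\cap\delta\BB=\delta\A$ by Lemma \ref{lem:split}, the description of $\ker\Psi$ in (c) also follows from \eqref{eq:preimage}.

For $\sigma_l\in K_{\omega_l}$, $l=1,2$, consider the product
\[t_{\sigma_1}\chi_{\omega_1}\cdot t_{\sigma_2}\chi_{\omega_2}=(-1)^{|\sigma_2\cap\omega_1|}t_{\sigma_1}t_{\sigma_2}\chi_{\omega_1+\omega_2}.\]
When it is nonzero, its excess indices are the elements of $(\sigma_1\cup\sigma_2)\cap\omega_1\cap\omega_2$. If there are none, it equals $\sigma_1^**\sigma_2^*$. Otherwise let $j$ be the least one. Then $\eta$ kills the product unless $j\in\sigma_1\cap\sigma_2$, in which case $\rho\eta$ sends it to $x_jx_{\sigma_1\setminus\{j\}}x_{\sigma_2\setminus\{j\}}$. Summing over $\sigma_1$ and $\sigma_2$, we find
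\[c_1c_2=c_1*c_2+e,\qquad e\in\EE,\quad\rho\eta(e)=E(c_1,c_2).\]
If $c_1$ and $c_2$ are cocycles, so are both summands, and $e=\delta\eta(e)$ by Lemma \ref{lem:split}. Applying $\varphi$ and \eqref{eq:preimage} gives the product formula in (c). The same equation shows that the product of $Z/\delta\BB=\GG^*$ is $*$. Since $Z/\delta\BB\cong H^*(M)/\MM_2$ by \eqref{eq:preimage}, this proves (b).
\end{proof}

\section{Real toric spaces associated to barycentric subdivisions}\label{sec:examples}
In this section $\xi=\emptyset$. Inside group rings we write the group law multiplicatively. For $\sigma\in K$ put
\[J_\sigma=\prod_{i\in\sigma}\big(1-\Lambda(\bm e_i)\big)\,\Zz[V]=\{a\in\Zz[V]\mid\Lambda(\bm e_i)a=-a\text{ for all }i\in\sigma\}.\]
This is a direct summand of the abelian group $\Zz[V]$. The cellular chain complex of $[-1,1]$ is the inclusion $(1-g)\Zz[\Zz/2]\to\Zz[\Zz/2]$, with $g$ the reflection. Taking tensor products and then coinvariants, we see that the cubical chain complex of $M$ is
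\begin{equation}\label{eq:cubical}
C_k(M)=\bigoplus_{\sigma\in K,\ |\sigma|=k}[\sigma]\otimes J_\sigma\ \subset\ \w C_{k-1}(K)\otimes\Zz[V],
\end{equation}
with the simplicial boundary acting on the first factor.

All our examples come from one construction. Let $Y$ be a finite connected regular CW complex of dimension $r\in\{1,2\}$, and let $W=(\Zz/2)^q$. Give each $r$-cell $f$ a \emph{label} $(\ell_f,\varepsilon_f)$, with $0\neq\ell_f\in W$ and $\varepsilon_f=\pm1$, so that the $\ell_f$ span $W$. Let $K$ be the barycentric subdivision of $Y$, and let $V=\langle u_0,\dots,u_{r-1}\rangle\oplus W$, so that $n=r+q$. Define $\Lambda$ on the barycenters by
\[\text{$j$-cell}\mapsto u_j\quad(j<r),\qquad f\mapsto\begin{cases}\ell_f&\text{if }\varepsilon_f=1,\\\ell_f+u_0&\text{if }\varepsilon_f=-1.\end{cases}\]
This is a characteristic function. Since $K$ is connected of positive dimension, Hochster's formula for local cohomology \cite[Section 5.3]{BH93} gives $\depth\Ff[K]\geq2$. Hence
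\begin{equation}\label{eq:p}
p\leq r+q-2.
\end{equation}
If $\omega\in V^*$ takes the value $1$ on every $u_j$, then $K_\omega$ subdivides the union of the $(r-1)$-skeleton of $Y$ and the cells $f$ with $(-1)^{\omega(\ell_f)}=-\varepsilon_f$.

Let $R=\Zz[W]$, and let $Z(Y)$ be the group of reduced cellular $(r-1)$-cycles of $Y$. Define
\[\psi:\bigoplus_f(1-\varepsilon_f\ell_f)R\to Z(Y)\otimes R,\quad(a_f)\mapsto\sum_f\partial f\otimes a_f,\qquad N=\coker\psi.\]

\begin{lem}\label{lem:top}
The torsion subgroups of $H^{r+1}(M)$ and $N$ are isomorphic, and $H_{r+1}(M;\Ff)\cong\ker(\psi\otimes\Ff)$.
\end{lem}
\begin{proof}
Identify $\prod_j(1-u_j)\Zz[V]$ with $R$, on which each $u_j$ then acts as $-1$. If $\sigma$ is an $r$-simplex inside $f$, then $J_\sigma$ becomes $J_f:=(1-\varepsilon_f\ell_f)R$. Write $L_f$ for the subdivided boundary sphere of $f$. By \eqref{eq:cubical},
\[C_{r+1}(M)=\bigoplus_f\w C_{r-1}(L_f)\otimes J_f.\]
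Split $C_r(M)=C'\oplus C''$, where $C''$ comes from the simplices containing the barycenter of an $r$-cell. Then $C'$ is the group of $(r-1)$-chains of the subdivided $(r-1)$-skeleton with coefficients in $R$. It contains $Z(Y)\otimes R$ as a direct summand.

Up to sign, the component $C_{r+1}(M)\to C''$ of the boundary map is the sum of the boundary maps of the $L_f$, followed by the split inclusion of $\bigoplus_f\w C_{r-2}(L_f)\otimes J_f$ in $C''$. Each $L_f$ is an $(r-1)$-sphere. So the image of this component is a direct summand of $C''$, and its kernel is $\bigoplus_f[L_f]\otimes J_f$. On that kernel the boundary map is $\pm\psi$. Thus, over $\Zz$, the top boundary map of $M$ is the direct sum of $\psi$, an isomorphism, and a map from $0$ to a free group. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $q\geq1$ and let $\ell_1,\dots,\ell_q$ be a basis of $W$. Let $Y$ be the graph with vertices $w_0,\dots,w_q$ and, for each $j\geq1$, an edge $w_0w_j$ labelled $(\ell_j,+)$ and an edge $w_{j-1}w_j$ labelled $(\ell_j,-)$. Put $z_j=w_j-w_0$. The $R$-module $N$ is generated by $z_1,\dots,z_q$, with relations
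\[(1-\ell_j)z_j=0,\qquad(1+\ell_j)(z_j-z_{j-1})=0,\]
where $z_0=0$. Adding them gives $2z_j=(1+\ell_j)z_{j-1}$, so $2^jz_j=0$.

The idempotents $\epsilon_j=\prod_{i\leq j}(1+\ell_i)/2$ of $\Qq[W]$ satisfy the same relations, and $\epsilon_0=1$ lies in $R$. Hence $z_j\mapsto\epsilon_j$ defines a homomorphism $N\to\Qq[W]/R$. The image of $z_q$ has order $2^q$, so $\mu_1=q$ in degree $2$ by Lemma \ref{lem:top}. Every $K_\omega$ is a graph, so $\gamma_1=0$. Theorem \ref{thm:bounds} gives $q\leq p+1$, and \eqref{eq:p} gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $q\geq1$, and let $\ell$ run over the nonzero elements of $W$. Let $Z_0$ be the abelian group with generators $z$ and $y_\ell$ and the single relation
\[\sum_\ell y_\ell=2^c(2^{q-1}-1)z.\]
It is free, so it is the first homology of a wedge of circles. For each $\ell$, attach one disc along an edge loop in the class $y_\ell$, and another along an edge loop in the class $y_\ell-2^cz$. Let $Y$ be a triangulation of this CW complex. Label the triangles in the first disc $(\ell,+)$ and those in the second $(\ell,-)$.

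Omit one triangle from each disc. What remains deformation retracts onto the wedge, so $Z(Y)$ is the direct sum of $Z_0$ and the free group on the boundaries of the remaining triangles. The boundaries of all triangles in a disc add up to the class of its attaching loop. Therefore $N$ is the direct sum of torsion-free modules $R/(1\mp\ell)R$ and the quotient $N_0$ of $Z_0\otimes R$ by the relations
\[(1-\ell)y_\ell=0,\qquad(1+\ell)(y_\ell-2^cz)=0.\]
Let $\Sigma\in R$ be the sum of all elements of $W$, and substitute $y'_\ell=y_\ell-2^{c-1}(1+\ell)z$. The defining relations of $N_0$ become
\[(1-\ell)y'_\ell=(1+\ell)y'_\ell=0,\qquad\sum_\ell y'_\ell=-2^{c-1}\Sigma z.\]
So $2y'_\ell=0$, and the submodule generated by $\Sigma z$ and the $y'_\ell$ is killed by $2^c$. The quotient by it is $R/\Sigma R$, which is torsion-free. By Lemma \ref{lem:top}, $\mu_1\leq c$ in degree $3$.

Now let $\omega$ vanish on $W$ and take the value $1$ on $u_0$ and $u_1$. Then $K_\omega$ consists of the $1$-skeleton and the discs with sign $-$. Hence $H_1(K_\omega)$ is the sum of a free group and
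\[Z_0/\langle y_\ell-2^cz\rangle\cong\Zz/2^{c+q-1}.\]
Thus $\gamma_1\geq c+q-1$ in degree $3$. By Theorem \ref{thm:bounds} and \eqref{eq:p},
\[c\geq\mu_1\geq\gamma_1+1-p\geq c+q-p\geq c.\]
Equality holds throughout, so $p=q$, $\mu_1=c$ and $\gamma_1=c+p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $q=2$, and let $Y$ have three vertices and five edges, labelled in two ways:
\[\begin{array}{c|ccccc}
&w_0w_1&w_0w_1&w_0w_2&w_0w_2&w_1w_2\\\hline
\Lambda&(\ell_1,+)&(\ell_1,-)&(\ell_2,+)&(\ell_2,+)&(\ell_2,-)\\
\Lambda'&(\ell_1,+)&(\ell_1,-)&(\ell_2,+)&(\ell_2,-)&(\ell_2,+)
\end{array}\]
If $\omega(u_0)=0$, then $K_\omega$ is the same discrete set for both labellings. If $\omega(u_0)=1$, then for both it is a tree when $\omega(\ell_2)=0$, and is homotopy equivalent to a circle when $\omega(\ell_2)=1$. The face ring of the connected graph $K$ has depth $2$, so $p=1$.

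For $\Lambda$, the module $N$ is the one in part (a) with $q=2$. In $N/2N$ the relations say that $\ell_1$ and $\ell_2$ fix $z_1$ and that $\ell_2$ fixes $z_2$, so $N/2N\cong(\Zz/2)^3$. The module $2N$ is generated by $2z_2=(1+\ell_2)z_1$, which is fixed by $W$ and has order $2$. Hence $N\cong\Zz/4\oplus(\Zz/2)^2$. For $\Lambda'$ the relations force $2z_1=2z_2=0$. Signs do not matter modulo $2$, so the corresponding module is $N/2N\cong(\Zz/2)^3$. Lemma \ref{lem:top} now gives the torsion of $H^2$.

The two spaces are $2$-dimensional and have the same rational Betti numbers, so their mod $2$ Betti numbers agree too. Since $p=1$, Corollary \ref{cor:ss} and \eqref{eq:h} give
\[\dim H^k(M;\Ff)=b_0^k+b_1^k,\qquad h_k=b_0^k-b_1^{k-1}.\]
These equations determine the $b_i^k$ by induction on $k$.
\end{proof}

\begin{rem}
The same phenomena occur with $\dim K=n-1$. Attach an $(n-1)$-simplex to $K$ at one vertex with value $u_0$, and extend $\Lambda$ so that its vertices go to a basis of $V$. Up to homotopy, this adds a wedge of circles to $M$ and at most one isolated point to each $K_\omega$. The complex stays connected, so \eqref{eq:p} remains valid.
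\end{rem}

The last example is built on the Fano plane, which also underlies Hower's singular projective toric variety that is not maximal \cite{How08}.

\begin{proof}[Proof of Theorem \ref{thm:M}]
Let $W\cong(\Zz/2)^3$ be the mod $2$ cycle space of the complete graph on four vertices. Its nonzero elements are the four triangles and the three quadrilaterals. Form $Y$ by attaching a $2$-cell along each of these cycles $\ell$, with label $(\ell,-)$. Then $K$ has $4+6+7=17$ vertices and $n=5$.

We first compute $H_3(M;\Ff)$. The source of $\psi\otimes\Ff$ has a basis indexed by the $28$ two-element subsets $\{v,w\}$ of $W$. Its target $W\otimes\Ff[W]$ has dimension $24$, and
\[\{v,w\}\mapsto(v+w)\otimes([v]+[w]).\]
The dual of the cokernel is therefore the space of functions $F:W\to W^*$ with
\[\langle F(v)+F(w),\,v+w\rangle=0\qquad\text{for all }v,w\in W.\]
The constant functions form a subspace of dimension $3$. If $F(0)=0$, the condition says that $\langle F(v),v\rangle=0$ and $\langle F(v),w\rangle=\langle F(w),v\rangle$. The pairing $\langle F(v),w\rangle$ is linear in $w$ and symmetric, hence bilinear. So these solutions are exactly the alternating forms on $W$, which form a space of dimension $3$. The cokernel has dimension $6$, and Lemma \ref{lem:top} gives
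\[\dim H^3(M;\Ff)=28-(24-6)=10.\]

Next consider the eight $\omega$ with $\omega(u_0)=\omega(u_1)=1$. The complex $K_\omega$ consists of the graph and the cells $\ell$ with $\omega(\ell)=0$. If $\omega$ vanishes on $W$, all seven cells are present and $\dim H_2(K_\omega;\Ff)=4$. In the other seven cases there are three cells, whose boundaries span a plane in $W$, so $\dim H_2(K_\omega;\Ff)=1$. By Proposition \ref{prop:minimal}, the reduction of $(T',\partial/2)$ modulo $2$ computes $\bigoplus_\omega\w H^{*-1}(K_\omega;\Ff)$. Hence
\[\sum_ib_i^3\geq4+7=11.\]
Since $\dim H^k(M;\Ff)\leq\sum_ib_i^k$ for every $k$, the first assertion follows.

For the second, lift each $\Lambda(\bm e_i)$ to a vector $\w\lambda_i\in\Zz^5$, and put
\[v_i=(\w\lambda_i,2\bm e_i)\in\Zz^5\oplus\Zz^{17}.\]
These vectors are linearly independent, so the cones spanned by $\{v_i\mid i\in\sigma\}$, $\sigma\in K$, form a fan. The generators of each cone are independent modulo odd primes because of their second components, and modulo $2$ because $\Lambda$ is characteristic. So the fan defines a smooth toric variety $X$ of dimension $22$.

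The real locus $X(\Rr)$ deformation retracts onto $\RZ_K\times_G(\Zz/2)^{22}$, where $G$ acts through the $v_i$ modulo $2$; see \cite[Section 4]{Fr22}. This is a disjoint union of $2^{17}$ copies of $M$. On the other hand, the cohomology of a smooth complex toric variety is additively the torsion product of the face ring and the coefficient ring over the cohomology of the classifying space of the torus \cite{Fr06,Fr21}. Over $\Ff$, five of the $22$ polynomial generators act as the $\theta_j$ and the others act as zero. Therefore
\[\dim H^*(X(\Cc);\Ff)=2^{17}\sum_{i,k}b_i^k>2^{17}\dim H^*(M;\Ff)=\dim H^*(X(\Rr);\Ff).\qedhere\]
\end{proof}

\begin{rem}\label{rem:Franz}
In \cite[Section 3.2]{Fr22} the complex $\QQ/2\QQ$ is identified with the Koszul complex, and the maximality of smooth toric varieties is deduced from this. The two differentials agree on the generators $s_j$. However, the $s_j$ do not commute with the $t_i$, and modulo $2$
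\[d(s_1s_2)=s_2\theta_1+s_1\theta_2+\sum_i\lambda_{1i}\lambda_{2i}x_i.\]
The last sum belongs to the term $d_2$ of Lemma \ref{lem:Koszul}. Theorem \ref{thm:M} shows that such terms can change the cohomology. The DGA model of \cite[Theorem 1.1]{Fr22} is not affected, and by Corollary \ref{cor:ss} the additive identification with $\Tor$ is correct whenever $p\leq1$.
\end{rem}

\end{document}
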